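\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,esint}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\An}{{\mathscr A}}
\newcommand{\one}{{\mathbf 1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\title[A midpoint proof of improved Hardy and CKN inequalities]{A midpoint proof of the improved Hardy and Caffarelli-Kohn-Nirenberg inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nguyen and Squassina proved Hardy and Caffarelli-Kohn-Nirenberg inequalities in which a nonlocal nonconvex functional takes the place of the Dirichlet energy. We give a short self-contained proof. The estimate behind the Hardy inequality comes from one triangle inequality at the midpoint of a segment and one change of variables. It needs neither a Poincar\'e inequality nor an iterated subdivision of the segment. The same computation, applied to truncations, gives the Caffarelli-Kohn-Nirenberg inequalities in a larger range of exponents, which includes $p=1$.
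\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For $1\le p<d$ and $u\in C^1_c(\R^d)$, the {\em Hardy inequality} reads
\[
\int_{\R^d}\frac{|u|^p}{|x|^p}\,dx\le C\int_{\R^d}|\nabla u|^p\,dx .
\]
Together with the Sobolev inequality, it belongs to the family of {\em Caffarelli-Kohn-Nirenberg inequalities} \cite{CKN},
\[
\||x|^\gamma u\|_{L^\tau(\R^d)}\le C\||x|^\alpha\nabla u\|_{L^p(\R^d)}^{a}\||x|^\beta u\|_{L^q(\R^d)}^{1-a}.
\]

We are concerned with versions that involve no gradient. Given $p\ge1$, $\delta>0$, $\alpha\in\R$ and a real measurable function $u$ on $\Omega\subset\R^d$, put
\[
I_\delta(u,\Omega,\alpha):=\mathop{\int_\Omega\int_\Omega}_{\{|u(x)-u(y)|>\delta\}}\frac{\delta^p|x|^{p\alpha}}{|x-y|^{d+p}}\,dx\,dy .
\]
We drop $\Omega$ from the notation if $\Omega=\R^d$, and $\alpha$ if $\alpha=0$. For $u\in C^1_c(\R^d)$, the energy $I_\delta(u)$ tends to a multiple of $\int|\nabla u|^p$ as $\delta\to0$, and for $p>1$ it is at most $C\int|\nabla u|^p$ for every $\delta$; see \cite{Ng06}. Lower bounds for $I_\delta$ are less evident, because it records only whether an increment exceeds $\delta$, and not by how much.

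\medskip
Our purpose is to give a simpler proof of the two main results of Nguyen and Squassina \cite{NS}. Below, $B_R$ is the open ball with center $0$ and radius $R$, and constants never depend on $u$, $\delta$, $r$ or $R$. The first result is \cite[Theorem 1.1]{NS}.

\begin{theorem}[Improved Hardy inequality]\label{thm-H}
Let $d\ge1$ and $p\ge1$. There is $C=C(d,p)$ such that the following holds for all $\delta>0$, $0<r<R$ and measurable $u:\R^d\to\R$.
\begin{enumerate}
\item[i)] If $p<d$ and $\supp u\subset B_R$, then
\[
\int_{\R^d}\frac{|u|^p}{|x|^p}\,dx\le C\big(I_\delta(u)+R^{d-p}\delta^p\big).
\]
\item[ii)] If $p>d$ and $\supp u\subset\R^d\setminus B_r$, then
\[
\int_{\R^d}\frac{|u|^p}{|x|^p}\,dx\le C\big(I_\delta(u)+r^{d-p}\delta^p\big).
\]
\item[iii)] If $p=d\ge2$ and $\supp u\subset B_R$, then
\[
\int_{B_R\setminus B_r}\frac{|u|^d}{|x|^d\ln^d(2R/|x|)}\,dx\le C\big(I_\delta(u)+\ln(2R/r)\,\delta^d\big).
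\]
\item[iv)] If $p=d\ge2$ and $\supp u\subset\R^d\setminus B_r$, then
\[
\int_{B_R\setminus B_r}\frac{|u|^d}{|x|^d\ln^d(2|x|/r)}\,dx\le C\big(I_\delta(u)+\ln(2R/r)\,\delta^d\big).
\]
\end{enumerate}
\end{theorem}

The second result is \cite[Theorem 1.2]{NS} when $1<p<d$.

\begin{theorem}[Improved Caffarelli-Kohn-Nirenberg inequality, $a=1$]\label{thm-CKN}
Let $d\ge1$, $p\ge1$, $0<\tau<\infty$ and $\alpha,\gamma\in\R$ satisfy
\[
\frac1\tau+\frac\gamma d=\frac1p+\frac{\alpha-1}{d},\qquad 0\le\alpha-\gamma\le1 .
\]
The following holds for all $\delta>0$, $0<r<R$ and measurable $u:\R^d\to\R$.
\begin{enumerate}
\item[i)] If $d-p+p\alpha>0$ and $\supp u\subset B_R$, then
\[
\||x|^\gamma u\|_{L^\tau(\R^d)}^p\le C\big(I_\delta(u,\alpha)+R^{d-p+p\alpha}\delta^p\big).
\]
\item[ii)] If $d-p+p\alpha<0$ and $\supp u\subset\R^d\setminus B_r$, then
\[
\||x|^\gamma u\|_{L^\tau(\R^d)}^p\le C\big(I_\delta(u,\alpha)+r^{d-p+p\alpha}\delta^p\big).
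\]
\item[iii)] If $d-p+p\alpha=0$, $\tau>1$ and $\supp u\subset B_R$, then
\[
\Big\|\frac{|x|^\gamma u}{\ln(2R/|x|)}\Big\|_{L^\tau(B_R\setminus B_r)}^p\le C\big(I_\delta(u,\alpha)+\ln(2R/r)\,\delta^p\big).
\]
\item[iv)] If $d-p+p\alpha=0$, $\tau>1$ and $\supp u\subset\R^d\setminus B_r$, then
\[
\Big\|\frac{|x|^\gamma u}{\ln(2|x|/r)}\Big\|_{L^\tau(B_R\setminus B_r)}^p\le C\big(I_\delta(u,\alpha)+\ln(2R/r)\,\delta^p\big).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The restriction $1<p<d$ in \cite{NS} comes from the Sobolev inequality quoted there, and our proof does not need it. The general case $0<a\le1$ is Theorem~\ref{thm-g} below.
\end{remark}

The proofs in \cite{NS} apply a Poincar\'e inequality for $I_\delta$ on each dyadic annulus and then compare the averages of $u$ on consecutive annuli. That Poincar\'e inequality is due to Nguyen \cite{Ng11}, whose proof builds on work of Bourgain and Nguyen \cite{BN} and on the John-Nirenberg inequality. For Theorem~\ref{thm-CKN}, an extension lemma and the Sobolev inequality of \cite{Ng11}, which relies on sharp maximal functions, are also used.

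Recently Dai, Yang, Yuan and Zhao \cite{DYYZ} found an elementary proof of the Poincar\'e inequality on cubes, developing an idea which they credit to R.~L.~Frank. They iterate a bound for truncated differences over the dyadic subdivisions of a segment, sum over the scales, and show that a remainder tends to zero when $u$ is bounded and has finite energy. Stopping-time forms of this subdivision appear in \cite{DHYYZ,Pic}; see also \cite{GP}. Inserting these arguments into \cite{NS} gives the simplest earlier proof of Theorem~\ref{thm-H} that we know.

\medskip
Our proof halves each segment only once. We integrate the triangle inequality for $x$, $\frac{x+y}2$, $y$ against $|x-y|^{-d-p}$ over $\{x\cdot y>0\}$. After a change of variables the same integrand appears on both sides with coefficient exactly one, but over a smaller set on the right. Cancelling the common part leaves the key estimate
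\begin{equation}\label{key}
\iint_{\substack{0<2x\cdot y\le|x|^2\\ |u(x)-u(y)|>\delta}}\frac{|u(x)-u(y)|^p}{|x-y|^{d+p}}\,dx\,dy\le2^pI_\delta(u).
\end{equation}
It controls the full size of the increments at all distances from the origin at once. For $p\neq d$, Theorem~\ref{thm-H} then follows from Minkowski's inequality, with no decomposition of $\R^d$. For $p=d$ we add Hardy's classical inequality for sequences.

Several ingredients are borrowed. The midpoint substitution was used by Van Schaftingen \cite[Proposition 5.1]{VS} to compare energies with different thresholds. Truncated differences and the reduction to bounded functions are used as in \cite{DYYZ}. Without a threshold, the cancellation is a known way to prove that $u$ is constant if $\iint|u(x)-u(y)|^p|x-y|^{-d-p}<\infty$; see \cite{Br} for this fact and, to our recollection, \cite{RM} for the argument. Comparing $u$ at points with very different distances to the singularity is standard for fractional Hardy inequalities; see, e.g., \cite{Dy}. In Section~\ref{sec-CKN} we use Maz'ya's truncation method, as does \cite{Ng11}, with a summation in the style of \cite{BCLS}. The comparison of means at successive scales follows \cite{NS}. Our contribution is to use the cancellation at a positive threshold, where it replaces the iteration and gives \eqref{key} directly.

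\medskip
Section~\ref{sec-H} contains the whole proof of Theorem~\ref{thm-H}. In Section~\ref{sec-CKN} we prove Theorem~\ref{thm-g} and deduce Theorem~\ref{thm-CKN}.

\section{Improved Hardy inequality}\label{sec-H}

Throughout, we write
\[
d\mu:=\frac{dx\,dy}{|x-y|^{d+p}},\qquad \chi(x,y):=\one_{\{|u(x)-u(y)|>\delta\}},
\]
so that $I_\delta(u)=\delta^p\int\chi\,d\mu$. For fixed $x$, the substitution $y=2z-x$ gives $dy=2^d\,dz$ and $|x-y|=2|x-z|$. Hence, for measurable $f,\kappa\ge0$,
\begin{equation}\label{change}
2^p\int f\Big(x,\frac{x+y}2\Big)\,\kappa(x,y)\,d\mu=\int f(x,y)\,\kappa(x,2y-x)\,d\mu .
\end{equation}

\begin{lemma}\label{lem-key}
Let $u$ be bounded and measurable with $I_\delta(u)<\infty$, and set $f(x,y):=|u(x)-u(y)|^p\chi(x,y)$. Then
\[
\int_{\{0<2x\cdot y\le|x|^2\}}f\,d\mu\le2^pI_\delta(u).
\]
\end{lemma}

\begin{proof}
Let $z=(x+y)/2$. We have $|u(x)-u(z)|^p\le f(x,z)+\delta^p$, and likewise with $y$ in place of $x$. Therefore
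\[
f(x,y)\le2^{p-1}\big(f(x,z)+f(y,z)\big)+2^p\delta^p\chi(x,y).
\]
Indeed, this is trivial if $\chi(x,y)=0$, and otherwise it follows from the triangle inequality and the convexity of $t\mapsto t^p$. Integrate over $\{x\cdot y>0\}$ with respect to $\mu$. By symmetry, $f(x,z)$ and $f(y,z)$ have the same integral, so \eqref{change} with $\kappa=\one_{\{x\cdot y>0\}}$ gives
\[
\int_{\{x\cdot y>0\}}f\,d\mu\le\int_{\{2x\cdot y>|x|^2\}}f\,d\mu+2^pI_\delta(u).
\]
Both integrals are finite, since $f\le(2\sup|u|)^p\chi$. Subtracting the second from the first proves the lemma.
\end{proof}

For the critical case we recall Hardy's inequality for sequences \cite[Theorem 326]{HLP}: if $\tau>1$ and $b_1,\dots,b_N\ge0$, then
\begin{equation}\label{discrete}
\sum_{k=1}^N\Big(\frac{b_1+\dots+b_k}{k}\Big)^\tau\le\Big(\frac{\tau}{\tau-1}\Big)^\tau\sum_{k=1}^Nb_k^\tau .
\end{equation}

\medskip
\noindent{\bf Proof of Theorem~\ref{thm-H}.}
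Replacing $u$ by $\min\{|u|,L\}$ increases neither $I_\delta(u)$ nor the support. By monotone convergence as $L\to\infty$, we may thus assume that $u$ is bounded. We may also assume that $I_\delta(u)<\infty$. Set
\[
P:=\big\{(x,y):x\cdot y>0,\ 2|y|\le|x|\big\},\qquad d\nu:=\one_P\,\frac{dx\,dy}{|x|^{d+p}} .
\]
On $P$ we have $0<2x\cdot y\le|x|^2$ and $|x-y|\le2|x|$. With $f$ as in Lemma~\ref{lem-key}, it follows that
\begin{equation}\label{nu}
\int f\,d\nu\le2^{d+2p}I_\delta(u).
\end{equation}

\noindent$\bullet$ {\bf Step 1:} Proof of $i)$ and $ii)$. Put
\[
H:=\int_{\R^d}\frac{|u|^p}{|x|^p}\,dx,\qquad W:=\int_{\{u\ne0\}}\frac{dx}{|x|^p}.
\]
Then $W\le CR^{d-p}$ in case $i)$ and $W\le Cr^{d-p}$ in case $ii)$. In particular $H<\infty$. By polar coordinates, the two marginals of $\nu$ are $A|x|^{-p}\,dx$ and $B|y|^{-p}\,dy$, where
\[
A=\frac{\omega}{d\,2^d},\qquad B=\frac{\omega}{p\,2^p},\qquad \omega=\frac12|\mathbb S^{d-1}| .
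\]
So the functions $u(x)$ and $u(y)$ have norms $(AH)^{1/p}$ and $(BH)^{1/p}$ in $L^p(\nu)$. Moreover,
\[
|u(x)-u(y)|^p\le f(x,y)+\delta^p\big(\one_{\{u(x)\ne0\}}+\one_{\{u(y)\ne0\}}\big).
\]
Minkowski's inequality and \eqref{nu} now give
\[
\big|A^{1/p}-B^{1/p}\big|^pH\le\int|u(x)-u(y)|^p\,d\nu\le2^{d+2p}I_\delta(u)+(A+B)\,\delta^pW .
\]
Since $p\ne d$, we have $A\ne B$, and $i)$ and $ii)$ follow.

\medskip
\noindent$\bullet$ {\bf Step 2:} Proof of $iii)$ and $iv)$. For $k\in\Z$, let
\[
S_k:=\{2^{-k}R\le|x|<2^{1-k}R\}\ \text{ in case }iii),\qquad
S_k:=\{2^{k-1}r\le|x|<2^{k}r\}\ \text{ in case }iv),
\]
and put $c_k:=\big(\fint_{S_k}|u|^d\big)^{1/d}$, where $\fint$ denotes the mean. Then $c_{-1}=c_0=0$. The annuli $S_1,\dots,S_N$ cover $B_R\setminus B_r$ for $N:=\lceil\log_2(R/r)\rceil\le\log_2(2R/r)$. On $S_k$, the logarithm in the integrand is at least $k\ln2$. Hence the integral to be estimated is at most $C\sum_{k=1}^N(c_k/k)^d$.

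Let $P_k$ be the set of pairs with $x\cdot y>0$ such that $x$ lies in the outer and $y$ in the inner of the two annuli $S_k$, $S_{k-2}$. The sets $P_k$ are disjoint subsets of $P$, and $|P_k|^{-1}\le C|x|^{-2d}$ on $P_k$. A half-space through the origin contains half of each annulus, so the uniform probability on $P_k$ has uniform marginals. By Minkowski's inequality,
\[
|c_k-c_{k-2}|^d\le\fint_{P_k}|u(x)-u(y)|^d\,dx\,dy\le C\int_{P_k}f\,d\nu+\delta^d .
\]
Since $c_k\le\sum_{j=1}^k|c_j-c_{j-2}|$, we conclude from \eqref{discrete} and \eqref{nu} that
\[
\sum_{k=1}^N\Big(\frac{c_k}k\Big)^d\le C\sum_{k=1}^N|c_k-c_{k-2}|^d\le C\big(I_\delta(u)+N\delta^d\big).
\]
This proves $iii)$ and $iv)$. \qed

\section{Improved Caffarelli-Kohn-Nirenberg inequality}\label{sec-CKN}

To go beyond the exponent $p$ we need a Sobolev inequality. We obtain it by applying the computation of Lemma~\ref{lem-key} to truncations of $u$.

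\begin{lemma}\label{lem-S}
Let $D\subset\R^d$ be bounded and convex with $|D|>0$. Let $1\le p\le s<\infty$ satisfy $1/s\ge1/p-1/d$. There is $C=C(D,p,s)$ such that, for every measurable $u:D\to\R$,
\[
\|u(x)-u(y)\|_{L^s(D\times D)}\le C\big(I_\delta(u,D)+\delta^p\big)^{1/p}.
\]
\end{lemma}

\begin{proof}
Assume that $I_\delta(u,D)<\infty$. After subtracting a median, the sets $\{u>0\}$ and $\{u<0\}$ have measure at most $|D|/2$. It suffices to bound $\|u_+\|_{L^s(D)}$, since the same bound then applies to $-u$. For $k\ge0$, set
\[
t_k:=2^k\delta,\qquad V_k:=|\{u>t_k\}|,\qquad h_k:=\delta^p\one_{\{t_k-\delta<u<t_{k+1}+\delta\}},\qquad E_k:=\int_{D\times D}h_k(x)\chi\,d\mu .
\]
At each point at most two of the $h_k$ are nonzero, so $\sum_kE_k\le2I_\delta(u,D)$.

Fix $k$. Let $v:=\min\{\max\{u,t_k\},t_{k+1}\}$ and $f(x,y):=|v(x)-v(y)|^p\chi(x,y)$, where $\chi$ is still defined by $u$; extend $f$ by zero outside $D\times D$. If $|u(x)-u(z)|\le\delta$, then $|v(x)-v(z)|\le\delta$, and $v(x)=v(z)$ when $h_k(x)=0$. Thus $|v(x)-v(z)|^p\le f(x,z)+h_k(x)$ for all $x,z\in D$. For $x,y\in D$ and $z=(x+y)/2$ we obtain
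\[
f(x,y)\le2^{p-1}\big(f(x,z)+f(y,z)\big)+2^{p-1}\big(h_k(x)+h_k(y)\big)\chi(x,y).
\]
Given $\ell>0$, integrate this against $\kappa\,d\mu$, where
\[
\kappa(x,y):=\one_D(x)\one_D(y)\Big(1-\Big(\frac{|x-y|}{2\ell}\Big)^{d+p}\Big)_+ .
\]
Since $\kappa$ is symmetric and $\int f\,d\mu<\infty$, \eqref{change} yields
\[
\int f(x,y)\big[\kappa(x,y)-\kappa(x,2y-x)\big]\,d\mu\le2^pE_k .
\]
By convexity, $\one_D(x)\one_D(2y-x)\le\one_D(x)\one_D(y)$. So the bracket is nonnegative, and it is at least $\frac12(|x-y|/\ell)^{d+p}$ if $x,y\in D$ and $|x-y|\le\ell$. Hence
\begin{equation}\label{local}
\iint_{\{|x-y|\le\ell\}}f\,dx\,dy\le2^{p+1}\ell^{d+p}E_k .
\end{equation}

Suppose that $V_k>0$. Take $\theta:=(2V_k/|D|)^{1/d}\le1$ and $\ell:=\theta\diam D$. For $x\in D$, the set $(1-\theta)x+\theta D$ lies in $D$, is within distance $\ell$ of $x$, and has measure $2V_k$. Its points $y$ with $u(y)\le t_k$ therefore have measure at least $V_k$. If $u(x)>t_{k+1}$, then $f(x,y)=t_k^p$ for all these $y$. So \eqref{local} gives $t_k^pV_{k+1}V_k\le CV_k^{1+p/d}E_k$. As $p/d\ge1-p/s$ and $V_k\le|D|$, we get
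\[
t_k^pV_{k+1}\le CV_k^{1-p/s}E_k .
\]
For $b_k:=t_k^sV_k$, this reads $b_{k+1}\le Cb_k^{1-p/s}E_k$. By Young's inequality,
\[
b_{k+1}\le\tfrac12b_k+CE_k^{s/p},
\]
which is also true if $V_k=0$. Sum over $0\le k<N$, absorb the first term on the right, and let $N\to\infty$. Since $s\ge p$, we find $\sum_kb_k\le2b_0+CI_\delta(u,D)^{s/p}$. The lemma follows, because $b_0\le\delta^s|D|$ and $\int_Du_+^s\le\delta^s|D|+2^s\sum_kb_k$.
\end{proof}

We now turn to the general inequality, which for $1<p<d$ is \cite[Theorem 3.1]{NS}; see also Remarks~\ref{rem-log} and~\ref{rem-local}. For $k\in\Z$, write $\An_k:=\{2^k\le|x|<2^{k+1}\}$ and
\[
I_\delta(k,u):=I_\delta(u,\An_k\cup\An_{k+1},\alpha)+2^{k(d-p+p\alpha)}\delta^p .
\]

\begin{theorem}\label{thm-g}
Let $d\ge1$, $p,q\ge1$, $0<\tau<\infty$, $0<a\le1$ and $\alpha,\beta,\sigma\in\R$. With $\gamma=a\sigma+(1-a)\beta$, suppose that $0\le\alpha-\sigma\le1$ and
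\begin{equation}\label{balance}
\eta:=\frac d\tau+\gamma=a\Big(\frac dp+\alpha-1\Big)+(1-a)\Big(\frac dq+\beta\Big).
\end{equation}
Suppose also that
\begin{equation}\label{def-s}
\frac1s:=\frac1p+\frac{\alpha-\sigma-1}d>0,
\end{equation}
which is automatic if $p<d$ or $a=1$. For integers $m<n$ and measurable $u:\R^d\to\R$, set $G:=B_{2^n}\setminus B_{2^m}$ and
\[
M:=\Big(\sum_{k=m-1}^nI_\delta(k,u)\Big)^{a/p}\||x|^\beta u\|_{L^q(\R^d)}^{1-a},
\]
where the last factor is omitted if $a=1$. Then, with $C$ independent of $u$, $\delta$, $m$ and $n$:
\begin{enumerate}
\item[i)] if $\eta>0$ and $\supp u\subset B_{2^n}$, then $\||x|^\gamma u\|_{L^\tau(G)}\le CM$;
\item[ii)] if $\eta<0$ and $\supp u\subset\R^d\setminus B_{2^m}$, then $\||x|^\gamma u\|_{L^\tau(G)}\le CM$;
\item[iii)] if $\eta=0$, $\tau>1$ and $\supp u\subset B_{2^n}$, then $\big\||x|^\gamma u/\ln(2^{n+1}/|x|)\big\|_{L^\tau(G)}\le CM$;
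\item[iv)] if $\eta=0$, $\tau>1$ and $\supp u\subset\R^d\setminus B_{2^m}$, then $\big\||x|^\gamma u/\ln(2^{1-m}|x|)\big\|_{L^\tau(G)}\le CM$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that both factors of $M$ are finite. The hypotheses give
\begin{equation}\label{exponents}
\frac1p-\frac1d\le\frac1s\le\frac1p,\qquad \frac1\tau=\frac as+\frac{1-a}q\le\frac ap+\frac{1-a}q\le1 .
\end{equation}
Let $\lambda:=2^{1/3}$. Finitely many of the convex cones $\Gamma=\{x:|x|<\lambda\,x\cdot e\}$, $|e|=1$, cover $\R^d\setminus\{0\}$. It is thus enough to estimate the norms on $G\cap\Gamma$ for one of them. Put
\[
Q_j:=\{x\in\Gamma:\lambda^j\le x\cdot e<\lambda^{j+1}\},\qquad D_j:=Q_j\cup Q_{j+1},\qquad c_j:=\Big(\fint_{Q_j}|u|^\tau\Big)^{1/\tau}.
\]
On $Q_j$ we have $\lambda^j\le|x|<\lambda^{j+2}$. So the convex set $D_j=\lambda^jD_0$ lies in $\An_k\cup\An_{k+1}$ for $k=\lfloor j/3\rfloor$. Let $j_0:=3m-2$ and $j_1:=3n$. The sets $Q_j$ with $j_0<j<j_1$ cover $G\cap\Gamma$, and
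\begin{equation}\label{pieces}
\int_{Q_j}|x|^{\gamma\tau}|u|^\tau\,dx\le C(\lambda^{j\eta}c_j)^\tau .
\end{equation}
We have $c_{j_1}=0$ in cases $i)$ and $iii)$, and $c_{j_0}=0$ in cases $ii)$ and $iv)$.

For $j_0\le j<j_1$, let $u_j:=u(\lambda^j\,\cdot)$ and $U_j(x,y):=u_j(x)-u_j(y)$ on $D_0\times D_0$. By H\"older's inequality and Lemma~\ref{lem-S},
\begin{equation}\label{interp}
\|U_j\|_{L^\tau}\le\|U_j\|_{L^s}^a\|U_j\|_{L^q}^{1-a}\le C\big(I_\delta(u_j,D_0)+\delta^p\big)^{a/p}\|u_j\|_{L^q(D_0)}^{1-a}.
\end{equation}
Here $I_\delta(u_j,D_0)=\lambda^{j(p-d)}I_\delta(u,D_j)$. In particular the right-hand side is finite, and so are $c_j$ and $c_{j+1}$. Minkowski's inequality on $Q_0\times Q_1$ gives $|c_j-c_{j+1}|\le C\|U_j\|_{L^\tau}$. Scaling back and using \eqref{balance}, we obtain
\[
\lambda^{j\eta}|c_j-c_{j+1}|\le C\,I_\delta(\lfloor j/3\rfloor,u)^{a/p}\,\||x|^\beta u\|_{L^q(D_j)}^{1-a}.
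\]
Each point lies in at most two of the $D_j$, and $1/\tau\le a/p+(1-a)/q$. Hence, by H\"older's inequality for sums,
\begin{equation}\label{increments}
\Big(\sum_{j=j_0}^{j_1-1}\big(\lambda^{j\eta}|c_j-c_{j+1}|\big)^\tau\Big)^{1/\tau}\le CM .
\end{equation}

\noindent$\bullet$ {\bf Step 1:} Proof of $i)$ and $ii)$. Let $S$ be the $\ell^\tau$ norm of $(\lambda^{j\eta}c_j)_{j_0\le j\le j_1}$. By \eqref{increments}, Minkowski's inequality and a shift of the index,
\[
S\le\lambda^{-\eta}S+CM\quad\text{if }c_{j_1}=0,\qquad S\le\lambda^{\eta}S+CM\quad\text{if }c_{j_0}=0 .
\]
Thus $S\le CM$ in both cases $i)$ and $ii)$, and we conclude by \eqref{pieces}.

\medskip
\noindent$\bullet$ {\bf Step 2:} Proof of $iii)$ and $iv)$. Let $j_*:=j_1$ in case $iii)$ and $j_*:=j_0$ in case $iv)$, so that $c_{j_*}=0$. On $Q_j$, $j_0<j<j_1$, the logarithm in the statement is at least $|j-j_*|\ln\lambda$. By \eqref{discrete} and \eqref{increments},
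\[
\sum_{j_0<j<j_1}\Big(\frac{c_j}{|j-j_*|}\Big)^\tau\le CM^\tau ,
\]
and \eqref{pieces} again finishes the proof.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm-CKN}.}
Apply Theorem~\ref{thm-g} with $a=1$ and $\sigma=\gamma$. Then $s=\tau$, $p\eta=d-p+p\alpha$, and
\[
M^p\le2I_\delta(u,\alpha)+\delta^p\sum_{k=m-1}^n2^{kp\eta}.
\]
Choose $m<n$ with $2^m\le r<2^{m+1}$ and $2^{n-1}\le R<2^n$. For $i)$, keep $n$ and let $m\to-\infty$; the sum stays below $CR^{p\eta}$. For $ii)$, keep $m$ and let $n\to\infty$; the sum stays below $Cr^{p\eta}$. For $iii)$ and $iv)$, the sum equals $n-m+2\le C\ln(2R/r)$. It remains to note that $\ln(2^{n+1}/|x|)\le2\ln(2R/|x|)$ and $\ln(2^{1-m}|x|)\le2\ln(2|x|/r)$ on $B_R\setminus B_r$. \qed

\begin{remark}\label{rem-log}
In the arXiv version of \cite[Theorem 3.1]{NS}, assertion $iv)$ is printed with the logarithm of $iii)$. We have used the one that matches \cite[Theorem 1.2]{NS}. The printed form is a misprint: for $a=1$, $p>1$, $m=0$, $\delta=2$ and $u=(\ln|x|)_+$, its left-hand side grows at least like $n$, while $M=2(n+2)^{1/p}$.
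\end{remark}

\begin{remark}\label{rem-local}
For $p=1$ or $p\ge d$, \cite[Theorem 3.1]{NS} is a local statement: $I_\delta(k,u)$ is replaced by $\int_{\An_k\cup\An_{k+1}}|x|^{p\alpha}|\nabla u|^p$, and \eqref{def-s} is not assumed. The proof above covers it too. As in \cite{NS}, one replaces \eqref{interp} by the classical Gagliardo-Nirenberg inequality \cite{Ni},
\[
\Big\|w-\fint_{D_0}w\Big\|_{L^\tau(D_0)}\le C\|\nabla w\|_{L^p(D_0)}^a\|w\|_{L^q(D_0)}^{1-a}\qquad\text{if }\ \frac1\tau\ge a\Big(\frac1p-\frac1d\Big)+\frac{1-a}q .
\]
This condition is $\alpha-\sigma\ge0$. From \eqref{exponents}, the rest of the proof uses only $1/\tau\le a/p+(1-a)/q$, which is $\alpha-\sigma\le1$.
\end{remark}

\end{document}
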